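\documentclass[12pt,a4paper]{scrartcl}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{The genealogy of a uniform sample, by erasing tips}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{A short proof of Lambert's mixture theorem}
\maketitle

\section*{\textsc{Abstract}}

Run a binary branching process up to time $T$ and draw $k$ of the living particles uniformly at random ($k$-sample). Lambert proved that their genealogy is an explicit mixture, over the sampling probability $y$, of the genealogies of Bernoulli samples conditioned to have size $k$. We give a short proof of this theorem. Erase the tips of the tree at independent exponential times. At any fixed time, the remaining tips form a Bernoulli sample. The last $k$ tips form a $k$-sample, and they are the only ones left for a period of mean $1/k$. The theorem follows by comparing these two descriptions. The proof evaluates no integral, sums no series and uses no improper prior. It also identifies the random sampling probability as the $k$-th smallest of independent uniform marks carried by the tips.

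\bigskip
\noindent
\textit{Running head.} The genealogy of a sample, by erasing tips.\\
\textit{Key words and phrases.} Coalescent point process; splitting tree; uniform sampling; Bernoulli sampling; pure death process; sojourn time.

\section*{\textsc{Introduction}}

\subsection*{Model and objective of the paper}

We are concerned with a population that descends from a single ancestor and is observed at a time $T>0$. Its particles behave independently, give birth to one child at a time at a rate that may depend on time, and die at a rate that may depend on time and on age. The ancestral lines of the $N$ particles alive at time $T$ form the \emph{reduced tree}. Its tips can be sampled in two standard ways.
\begin{itemize}
\item A \emph{Bernoulli sample} retains each tip with probability $y$, independently of the others.
\item A \emph{$k$-sample} is a uniformly chosen set of $k$ tips, the tree being conditioned on $N\ge k$.
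\end{itemize}
The second scheme is natural in applications, while the first is easier to analyze. Lambert \cite[Theorem 3]{L18} expressed the second as a mixture of the first, and his representation has since been used in the study of site frequency spectra \cite{SS23} and adapted to the Feller diffusion \cite{BG26}. Our objective is to prove it as simply as possible. The whole argument consists of Lemma \ref{lem:size} and the proof of Theorem \ref{thm:main}. Earlier approaches are reviewed in the Discussion.

\subsection*{Coalescent point processes}

Let $H$ be a r.v.\ with values in $(0,\infty]$ and no finite atom. Let $H_0,H_1,\ldots$ be independent copies of $H$, and set
$$
a:=P(H<T),\qquad N:=\min\{i\ge 0: H_i>T\},\qquad\text{so that}\quad P(N\ge k)=a^k.
$$
We assume $a<1$, so that $N$ is finite, and $a>0$ (otherwise the usual CPP has a single tip and there is nothing to prove). Consider the oriented ultrametric tree of height $T$ with tips $0,\ldots,N-1$, in which tips $i<j$ coalesce at depth $\max\{H_{i+1},\ldots,H_j\}$. Conditional on $N\ge1$, this tree is the \emph{coalescent point process} (CPP) with node depths distributed as $H$. The reduced tree of the population above, conditioned on survival, is a CPP \cite{L10,LS13}, and from now on we only deal with CPPs.

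The variable $H_0$ merely decides whether the tree is empty. Including it puts all tips on the same footing. It changes none of the laws studied below, since they are all conditional on events contained in $\{N\ge1\}$.

For a set $s$ of tips, we write $\tau(s)$ for the oriented tree of height $T$ that they span.

\section*{The case of a Bernoulli sample}

Fix $y\in(0,1)$. Select each index $i\ge0$ independently with probability $y$, independently of the tree. The selected indices smaller than $N$ form a Bernoulli sample $B_y$. We only need the law of its size, which is well known \cite{LS13}.

\begin{lem}
\label{lem:size}
For all $k\ge0$,
$$
P(|B_y|=k)=c^k(1-c),\qquad\text{where}\quad c=c(y):=\frac{ay}{1-a+ay}.
$$
\end{lem}

\begin{proof}
Call $i$ a \emph{stop} if $H_i>T$ (probability $1-a$), and a \emph{hit} if $H_i<T$ and $i$ is selected (probability $ay$). Skipping all other indices leaves a sequence of independent trials, each of which is a hit with probability $c$. The size of $B_y$ is the number of hits before the first stop.
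\end{proof}

\section*{The case of a $k$-sample}

\subsection*{Main result}

Fix $k\ge1$. Write $\Pi_k$ for the law of the tree spanned by a $k$-sample, and $\Gamma_{y,k}$ for the law of $\tau(B_y)$ conditional on $|B_y|=k$.

\begin{thm}[Lambert \cite{L18}]
\label{thm:main}
The measure
$$
\mu_k(dy):=\frac{k(1-a)\,y^{k-1}}{(1-a+ay)^{k+1}}\,dy,\qquad y\in(0,1),
$$
is a probability distribution, and
$$
\Pi_k=\int_0^1\mu_k(dy)\ \Gamma_{y,k}.
$$
\end{thm}

\begin{proof}
Give the tips independent exponential clocks with rate $1$, and erase each tip when its clock rings. The set $S_t$ of tips remaining at time $t$ is a Bernoulli sample with sampling probability $y=e^{-t}$.

On $\{N\ge k\}$, let $S$ be the set of the last $k$ tips to be erased. By symmetry, $S$ is a $k$-sample. Exactly $k$ tips remain during a single time interval, say $[\rho,\rho+D)$, and throughout this interval $S_t=S$. Given the tree, $S$ and $\rho$, the $k$ clocks of $S$ are independent exponentials conditioned to exceed $\rho$. By lack of memory, $D$ is then exponential with rate $k$, so its conditional mean is $1/k$.

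Now let $A$ be a measurable set of trees with $k$ tips. The time that $\tau(S_t)$ spends in $A$ is $D$ on the event $\{N\ge k,\ \tau(S)\in A\}$, and is $0$ otherwise. Taking expectations,
\begin{equation}
\label{eqn:sojourn}
\frac1k\,P\big(N\ge k,\ \tau(S)\in A\big)=\int_0^\infty P\big(\tau(S_t)\in A\big)\,dt .
\end{equation}
The left-hand side is $a^k\,\Pi_k(A)/k$. By Lemma \ref{lem:size}, the integrand is $c^k(1-c)\,\Gamma_{y,k}(A)$ with $y=e^{-t}$. Therefore
$$
\Pi_k(A)=\int_0^1 k\Big(\frac ca\Big)^k(1-c)\,\Gamma_{y,k}(A)\,\frac{dy}y=\int_0^1\mu_k(dy)\,\Gamma_{y,k}(A),
$$
because $c/a=y/(1-a+ay)$ and $1-c=(1-a)/(1-a+ay)$. Taking for $A$ the set of all trees with $k$ tips shows that $\mu_k$ has mass $1$.
\end{proof}

\subsection*{Two complements}

Neither statement of this subsection is needed for Theorem \ref{thm:main}. The first recovers Corollaries 4 and 5 of \cite{L18}. Assume that $H$ has a density on $(0,T)$, and set
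$$
F(x):=\frac1{P(H>x)},\qquad F_y:=1-y+yF,\qquad f_y:=\frac{F_y'}{F_y^2}.
$$

\begin{cor}[Lambert \cite{L18}]
To obtain the node depths of a $k$-sample, draw $Y$ from $\mu_k$ and, given $Y=y$, draw $k-1$ iid r.v.'s with density $f_y/c(y)$ on $(0,T)$. Their joint density is thus
$$
\frac{k(1-a)}{a^{k-1}}\int_0^1\frac{dy}{(1-a+ay)^2}\,\prod_{i=1}^{k-1}f_y(x_i).
$$
\end{cor}

\begin{proof}
We recall the argument of \cite{LS13} describing $\Gamma_{y,k}$. Cut the sequence $(H_i)_{i\ge0}$ after each selected index. The maxima of the resulting blocks are iid, and they encode $\tau(B_y)$ just as the $H_i$ encode the whole tree. Such a maximum is smaller than $x$ when a hit precedes the first stop, hits and stops being defined with $x$ in place of $T$. With $p=P(H<x)$, this has probability $py/(1-p+py)=1-1/F_y(x)$. So under $\Gamma_{y,k}$ the node depths are iid with density $f_y/c(y)$ on $(0,T)$, and Theorem \ref{thm:main} concludes.
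\end{proof}

The second statement realizes the mixing variable on the same probability space as the sample.

\begin{prop}
\label{prop:marks}
Give the tips independent uniform marks in $(0,1)$. Conditional on $N\ge k$, let $S$ be the set of tips carrying the $k$ smallest marks, and let $Y$ be the $k$-th smallest mark. Then $Y$ has law $\mu_k$, and given $Y=y$, the tree $\tau(S)$ has law $\Gamma_{y,k}$. Moreover,
$$
\mu_k\big((0,y)\big)=\Big(\frac{y}{1-a+ay}\Big)^k .
$$
\end{prop}

\begin{proof}
Let a tip erased at time $t$ carry the mark $e^{-t}$. Then $S$ is the same set as before, and $Y=e^{-\sigma}$ with $\sigma:=\rho+D$. Given the tree, $S$ and $\rho$, the density of $\sigma$ at $t$ is $ke^{-k(t-\rho)}\mathbf 1_{\{t\ge\rho\}}$, which is $k$ times the conditional probability that $S_t=S$. Hence
$$
P\big(N\ge k,\ \tau(S)\in A,\ \sigma\in dt\big)=k\,P\big(\tau(S_t)\in A\big)\,dt .
$$
Dividing by $a^k$ and setting $y=e^{-t}$ as before, we find that $(Y,\tau(S))$ has law $\mu_k(dy)\,\Gamma_{y,k}$. Finally, $Y<y$ exactly when at least $k$ marks are smaller than $y$. By Lemma \ref{lem:size}, this has conditional probability $c^k/a^k$.
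\end{proof}

\section*{\textsc{Discussion}}

The proof in \cite{L18} puts the improper prior $dy/y$ on the sampling probability and conditions the resulting infinite measure on the sample size. It identifies the conditional law of $N$ by means of a Beta integral and a summation. It then obtains $\mu_k$ by writing down the joint law of the $k+1$ gaps delimited by the sampled tips and summing over them.

The closest later work is that of Johnston and Lambert \cite{JL23}. They show that uniform samples from general populations, continuous or discrete and possibly multitype, are mixtures of Poisson or Bernoulli samples against the measure $k\,dy/y$. Identity \eqref{eqn:sojourn} is an instance of their discrete formula, and we claim no novelty for the identity itself. The shortest route to Theorem \ref{thm:main} that we can extract from \cite{L18,JL23} is to condition on $N=n$, compare the probabilities of a given $k$-set under the two schemes, and use the two evaluations
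$$
\int_0^1y^{k-1}(1-y)^{n-k}\,dy=\frac1{k\binom nk},\qquad
\sum_{n\ge k}\binom nk z^{n-k}=\frac1{(1-z)^{k+1}} .
$$

The present proof needs neither evaluation, and it never computes the probability of a given set of tips or of a given value of $N$. The two schemes are read off a single process, at a fixed time for one and at a fixed size for the other. Every factor of $\mu_k$ then has a direct meaning: $dy/y$ is elapsed time, $k$ is the rate at which size $k$ is left, $c^k(1-c)$ is the probability of having size $k$ at a given time, and $a^k$ is the probability of ever having it. The Beta integral becomes a consequence, obtained by applying \eqref{eqn:sojourn} to a fixed tree with $n$ tips. Note also that $A$ could be any measurable set of pairs (whole tree, set of $k$ tips). The mixture formula therefore holds jointly for the sample, the unsampled tips and $N$, as it does in \cite{L18}.

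The ingredients are classical. The independence of the spacings of exponential clocks goes back at least to R\'enyi \cite{R53}, and the geometric thinning in Lemma \ref{lem:size} is standard. Igelbrink and Ischebeck \cite{II23} sample one individual from a Bellman--Harris tree by taking the largest of independent uniform marks, and they recognize this mark as the mixing parameter. Proposition \ref{prop:marks} carries their idea over to $k$-samples of a CPP. What we add is the derivation of Theorem \ref{thm:main} from the sojourn time at size $k$, which to our knowledge has not been given before.

Related mixture formulas were obtained by Harris, Johnston and Roberts \cite{HJR20} for birth--death and near-critical processes, and by Johnston \cite{J19} for continuous-time Galton--Watson trees. Bocharov and Harris \cite{BH26} recently treated samples from a Brownian excursion, by a change of measure and a Gamma integral.

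\end{document}
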